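\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{re}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cF}{\mathcal F}
\newcommand{\tF}{\widetilde{\mathcal F}}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cU}{\mathcal U}
\newcommand{\ka}{\kappa}
\newcommand{\si}{\sigma}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Quantum elliptic Painlev\'e and Garnier systems]{Quantum Lax equations for the elliptic Painlev\'e and Garnier systems and their symmetries}
\author{Claude}
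\date{Autonomous unpublished manuscript}

\begin{abstract}
The elliptic Garnier system contains the elliptic Painlev\'e equation as its two-dimensional case. We quantize this system in every dimension, together with its Lax pair. The quantum system is an action of an extended affine Weyl group of type $D^{(1)}_{2g+6}$ on skew fields of difference operators in $g$ variables. The quantum Lax operator is an explicit difference operator in $g+1$ variables with two independent steps. In the Painlev\'e case it is covariant under $W(E_8)$ extended by two copies of the root lattice. We also derive the Lax operator from the elliptic Selberg integral.
\end{abstract}
\maketitle

\section{Introduction}

The elliptic Painlev\'e equation is the most general equation in Sakai's classification \cite{S}, and the elliptic Garnier system \cite{OR,Y17} extends it to phase spaces of any even dimension $2g$. Both describe deformations of a second-order linear difference equation with theta function coefficients \cite{Y09,Y17}. The linear equation has a spectral variable $x$ and apparent singularities $y_1,\dots,y_g$, which serve as position coordinates on the phase space.

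For the differential Painlev\'e equations, Nagoya and Yamada \cite{NY} quantized the linear equation itself. Their quantum Lax operator acts on the spectral variable and on the apparent singularity, with a separate Planck constant for each. They realized its symmetries by gauge and Laplace transformations, and obtained it from conformal field theory with two null fields.

Less is known for discrete equations. Hasegawa quantized the $q$-Painlev\'e VI equation with a Lax form \cite{H}. Quantum Weyl group actions were given by Moriyama and Yamada for the $q$-Painlev\'e equations up to type $E_8^{(1)}$ \cite{MY}, and by Rains in the elliptic case, through noncommutative surfaces \cite{R16}. To our knowledge, no explicit quantum Lax equation was known for the elliptic Painlev\'e equation, and for $g\ge2$ no quantization of the elliptic Garnier system was known.

In this paper we construct both. For example, for $g=1$ the quantum Lax operator is
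\begin{align*}
L={}&\sum_{\si=\pm1}\frac{\prod_{k=1}^8[\si x+\frac a2+\xi_k]}{[2\si x][2\si x+a][\si x+\frac{a-b}2\pm y]}\,T_x^{\si}
+\sum_{\si=\pm1}\frac{\prod_{k=1}^8[\si y+\frac b2+\xi_k]}{[2\si y][2\si y+b][\si y+\frac{b-a}2\pm x]}\,T_y^{\si}\\
&+\sum_{r=0}^3c_r\frac{\prod_{k=1}^8\theta_r(\xi_k)}{\theta_r(\frac a2\pm x)\,\theta_r(\frac b2\pm y)} .
\end{align*}
Here $[u]$ and $\theta_r(u)$ are theta functions, and $T_x$, $T_y$ shift $x$, $y$ by $a$, $b$. The steps $a,b$ replace the two Planck constants of \cite{NY}. Our results are the following.
\begin{enumerate}
\item For every $g$, an extended affine Weyl group of type $D_{2g+6}^{(1)}$ acts on skew fields of difference operators in $y_1,\dots,y_g$ (Theorem \ref{thm W}). Its translations form the quantum elliptic Garnier system.
\item This system has a Lax pair (Theorem \ref{thm Lax}). At $b=0$ the time evolution becomes the system of \cite{Y17}.
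\item For $g=1$, the Lax equation is covariant under $W(E_8)\ltimes(aE_8\oplus bE_8)$ (Theorem \ref{thm E8}). This is the elliptic counterpart of the symmetry theorems of \cite{NY}.
\end{enumerate}
The method is to convert $L$, by an elliptic Fourier transformation, into a $2\times2$ matrix of first-order operators whose symmetries are visible. The Fourier transformations are treated as formal series of shifts. We make no claim about their convergence, and we do not discuss degenerations.

Section 2 contains the construction and the proofs of the three theorems. In Section 3 we obtain $L$ from the elliptic Selberg integral by a residue argument. The appendix treats the classical case.

\begin{re}
The kernel of our Fourier transformation is the $C_g$--$A_g$ kernel of Spiridonov and Warnaar \cite{SW}. In gauge theory it describes duality walls \cite{GK,KRVZ}. The use of formal Fourier transformations follows Rains \cite{R20}, who suggested that this kernel should relate algebras of types $A$ and $C$. The operator $L$ is of van Diejen type \cite{vD}; for related autonomous operators see \cite{NNR}, and for the link with the classical Lax equation see \cite{NRY}. For $g=1$, Rains \cite{R16} has also constructed derived equivalences between noncommutative surfaces. We expect $L$ to describe one of their kernels, but we do not prove or use this.
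\end{re}

\section{Symmetry}

\subsection{Notation}

Fix $\im\tau>0$. Let $[u]$ be the odd theta function with $[u+1]=-[u]$, $[u+\tau]=-e^{-\pi i\tau-2\pi iu}[u]$ and derivative $1$ at $u=0$. A double sign denotes a product, as in $[u\pm v]=[u+v][u-v]$. For a vector $v$ we write $|v|=\sum v_l$ and $\|v\|^2=\sum v_l^2$, and $v+c$ means that $c$ is added to each component.

We say that a function has \emph{index} $q$ if, under translation of each variable by $1$ and $\tau$, it has the same multipliers as a product $\prod[\ell_i]^{e_i}$ with $\sum e_i\ell_i^2=q$. Here the $\ell_i$ are affine forms with integral linear part, and the constant term of $q$ is ignored. Index $0$ means elliptic.

Let $g\ge1$, $n=g+1$ and $m=2g+6$. The parameters are non-real numbers $a,b$ and $\xi\in\C^m$, and we put $\ka=a-b$. In this section $1,\tau,a,b,\xi_1,\dots,\xi_m$ are linearly independent over $\mathbb Q$.

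Let $\Gamma=\Gamma_b$ be the elliptic gamma function \cite{Ru}, normalized by an exponential factor so that $\Gamma(u+b)=[u]\Gamma(u)$. Its poles on $\frac b2\Z$ are simple and lie at $0,-b,-2b,\dots$. (If $\im b<0$, take $e^{\pi iu/b}\Gamma_{-b}(-u)$.) We shall often use that
\begin{equation}\label{Pi}
\Pi(u)=\Gamma(u)\Gamma(b-u)=-[u]\Gamma(u)\Gamma(-u)\quad\text{satisfies}\quad\Pi(u+b)=-\Pi(u).
\end{equation}

Let $T_x$ shift $x$ by $a$, and let $T_j$ shift $y_j$ by $b$. Consider the cone generated by the exponents of $T_x$, $T_1/T_2,\dots,T_{g-1}/T_g$, $T_g$. A \emph{formal operator} is a series $\sum c_\nu(x,y)T^\nu$ over this cone with meromorphic coefficients, composed with an affine change of variables that preserves the shift lattice and the cone (for instance a translation). It is invertible if $c_0\ne0$. After refining the cone to a total order, the series in the $T_j^{1/2}$ form a Malcev--Neumann skew field, in which we take all fractions. We write $Z\doteq Z'$ if $Z$ and $Z'$ differ by a \emph{periodic} factor, that is, a function invariant under the shift lattice.

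Let $V_S=\{v\in\C^n\mid |v|=S\}$, with coordinates $v_1,\dots,v_g$. The $b$-shift $T_{v_l}$ takes functions on $V_{S+b}$ to functions on $V_S$. In these coordinates the cone contains all $T_{v_k}/T_{v_l}$ with $k<l$. We write $T_v^{1/2}$ for the shift $v\mapsto v+b/2$. For a kernel $K(y,v)$ put
\[
(\Op(K)\Phi)(v)=\sum_{y\in(v_1,\dots,v_g)+\frac b2\Z^g}\Phi(y)\,\Res_yK(y,v).
\]
Our kernels have at most simple poles along the hyperplanes $y_j-v_j\in\frac b2\Z$, and these poles are bounded below. Thus $\Op(K)$ is a formal operator, and
\begin{equation}\label{Op}
\Op(K)\,c(y)T^\nu=\Op\bigl(T_y^{-\nu}(cK)\bigr),\qquad c(v)T_v^\nu\Op(K)=\Op(c\,T_v^\nu K).
\end{equation}

\subsection{Garnier case}

Put $\omega_r=0,\frac12,\frac\tau2,\frac{1+\tau}2$ and $d_r=0,0,1,1$ for $r=0,1,2,3$. The function $\theta_r(u)=e^{\pi id_ru}[u+\omega_r]$ is odd for $r=0$ and even otherwise. Let $\varepsilon_0=1$ and $\varepsilon_r=(-1)^{g+1}$ for $r\neq0$. Set
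\begin{gather*}
P(u)=\prod_{k=1}^m[u+\xi_k],\qquad F(u)=\prod_{j=1}^g[u\pm y_j],\qquad
\varphi(u)=\frac{P(u)}{[2u][u-\frac a2\pm x]F(u-\frac b2)},\\
\lambda(\xi)=|\xi|+a+gb,\qquad S(\xi)=\tfrac12(|\xi|+\ka).
\end{gather*}

\begin{dfn}
The \emph{quantum Lax operator} is
\[
L(\xi)=\sum_{\si=\pm1}\Bigl(\Res_{u=\frac a2+\si x}\varphi\Bigr)T_x^\si
+\sum_{j=1}^g\sum_{\si=\pm1}\Bigl(\Res_{u=\frac b2+\si y_j}\varphi\Bigr)T_j^\si
+\sum_{r=0}^3\varepsilon_re^{\pi id_r\lambda(\xi)}\Res_{u=\omega_r}\varphi .
\]
\end{dfn}

The $r$-th term of the last sum equals
\begin{equation}\label{Vr}
c_r\frac{\prod_k\theta_r(\xi_k)}{\theta_r(\frac a2\pm x)\prod_j\theta_r(\frac b2\pm y_j)},\qquad
(c_r)_r=\tfrac12\bigl(1,\,-\varepsilon_1,\,-\varepsilon_1e^{\pi i\tau},\,\varepsilon_1e^{\pi i\tau}\bigr).
\end{equation}
The operator $L$ has two lowest terms, $T_x^{-1}$ and $T_1^{-1}$, so it is not an invertible formal operator.

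For $I\subset\{1,\dots,m\}$, let $f_I$ change the signs of the $\xi_k$ with $k\in I$, and put
\[
\Lambda^x_I(\xi)=\prod_{k\in I}\Gamma_a(\tfrac a2+\xi_k\pm x),\qquad
\Lambda^y_I(\xi)=\prod_{k\in I}\prod_j\Gamma(\tfrac b2+\xi_k\pm y_j).
\]
We omit $I$ when it is the whole set.

\begin{prop}\label{gauge}
$L(\xi)$ is symmetric in $\xi$. If $\#I$ is even, then $L(f_I\xi)\Lambda_I^x\Lambda_I^y=\Lambda_I^x\Lambda_I^yL(\xi)$.
\end{prop}

\begin{proof}
The shift $T_x^\si$ multiplies $\Gamma_a(\frac a2+\xi_k\pm x)$ by $-[\si x+\frac a2+\xi_k]/[\si x+\frac a2-\xi_k]$, and similarly for $T_j^\si$. The terms \eqref{Vr} are unchanged.
\end{proof}

Let us next introduce the quantum phase space. Let $W$ be the group of signed permutations of $y$.

\begin{dfn}
Consider a finite $W$-invariant operator $\sum c_\nu(y)T^\nu$, with all $\nu$ in $\Z^g$ or all $\nu$ in $(\Z+\frac12)^g$. It has \emph{type} $(\lambda',\lambda)$ if each $c_\nu$ has index $(\lambda\|y+b\nu\|^2-\lambda'\|y\|^2)/b$. For $\eta\in\C^m$, let $\cA(\eta)$ be the ring of operators of type $(\lambda(\eta),\lambda(\eta))$ with integral shifts. It is an Ore domain, and $\cK(\eta)$ denotes its skew field of fractions.
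\end{dfn}

Types compose under multiplication. Define
\[
\cG_S(u)=\sum_{\si\in\{\pm1\}^g}\frac{[u+S+|z|]\prod_j[u-z_j]}{\prod_{i\le j}[-z_i-z_j]}\prod_jT_j^{\si_j/2},\qquad z_j=\si_jy_j .
\]
Adding up the squares of the arguments gives the following types.
\begin{itemize}
\item $F(u)$ has type $(\lambda-2b,\lambda)$ for every $\lambda$.
\item $\cG_S(u)$ has type $(2S+nb,2S)$.
\item The coefficients of $T_x^{\pm1}$ and $T_x^0$ in $L(\xi)$ have type $(\lambda(\xi)+2b,\lambda(\xi))$.
\end{itemize}

\begin{dfn}
Put $\Delta(y)=\prod_j[2y_j]\prod_{i<j}[y_i\pm y_j]$ and $\Delta_A(v)=\prod_{k<l}[v_k-v_l]$. The \emph{Fourier transformations}, which take functions of $y$ to functions on $V_S$, are
\[
\cF_S=\Op\left(\Delta(y)\frac{\prod_{j,l}\Gamma(v_l\pm y_j)}{\prod_{k<l}\Gamma(v_k+v_l)}\right),\qquad
\tF_S=T_v^{-1/2}\cF_{S-nb/2}.
\]
For generic $\delta$, let $X(\delta)=\Op\bigl(\Delta_A(w)\prod_{k,l}\Gamma(v_k-w_l)\bigr)$. It takes functions of $w\in V_{S+\delta}$ to functions of $v\in V_S$. We also put
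\[
H(u)=\sum_{l=1}^n\prod_{k\ne l}\frac{[u\pm v_k]}{[v_l-v_k]}\,T_{v_l},\qquad
\chi_t=\prod_l\Gamma(t+v_l),\qquad \bar\chi_t=\prod_l\Gamma(t-v_l).
\]
\end{dfn}

By \eqref{Pi}, $\chi_t\bar\chi_{b-t}$ is periodic on each $V_S$.

\begin{prop}\label{kernel}
If $\alpha+\beta=\delta+b$, then
\begin{gather}
\cF_SF(u)=H(u)\cF_{S+b},\label{K1}\\
\cF_S\cG_S(u)=\prod_l[u+v_l]\cdot\tF_S,\label{K2}\\
\cF_S\prod_j\Gamma(\alpha\pm y_j)\Gamma(\beta\pm y_j)\doteq\chi_\alpha\chi_\beta X(\delta)\bar\chi_\alpha\bar\chi_\beta\,\cF_{S+\delta}.\label{K3}
\end{gather}
\end{prop}

\begin{proof}
The shift $T_{v_l}$ multiplies the kernel of $\cF$ by $F(v_l)/\prod_{k\ne l}[v_l+v_k]$. So \eqref{K1} is the interpolation formula $F(u)=\sum_lF(v_l)\prod_{k\ne l}[u\pm v_k]/[v_l\pm v_k]$.

For \eqref{K2}, apply \eqref{Op}. The quotient $\Delta(y)/\prod_{i\le j}[-z_i-z_j]$ is invariant under $z\mapsto z-b/2$. After the change $z\mapsto-z$, the claim becomes the identity (cf.\ \cite{R10})
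\[
\sum_{\si}\frac{[|t|-|z|]\prod_{r=0}^n\prod_j[t_r+z_j]}{\prod_{i\le j}[z_i+z_j]}=\prod_{r<r'}[t_r+t_{r'}],
\qquad t=(u+\tfrac b2,v_1-\tfrac b2,\dots,v_n-\tfrac b2).
\]
The left side is elliptic in $y$ and $W$-invariant, with at most simple poles along the reflection divisors. It is therefore constant. At $y_j=t_j$ only the term $\si=(1,\dots,1)$ survives, and it equals the right side.

For \eqref{K3}, put $\hat X=\chi_\alpha\chi_\beta X(\delta)\bar\chi_\alpha\bar\chi_\beta$. The kernels of $H(u)\hat X$ and $\hat XH(u)$ live on $|w|-|v|=\alpha+\beta$. Divided by the kernel of $\hat X$, they are respectively
\begin{gather*}
\prod_k[u\pm v_k]\sum_l\Res_{t=v_l}\frac{[\alpha+t][\beta+t]\prod_k[t-w_k]}{[u\pm t]\prod_k[t-v_k]},\\
\prod_k[u\pm w_k]\sum_l\Res_{t=w_l}\frac{[\alpha-t][\beta-t]\prod_k[v_k-t]}{[u\pm t]\prod_k[t-w_k]}.
\end{gather*}
Both fractions are elliptic in $t$. Passing to the residues at $t=\pm u$, the first expression equals
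\[
\sum_{\si=\pm1}\frac{[\alpha+\si u][\beta+\si u]}{[2\si u]}\prod_k[\si u+v_k][\si u-w_k],
\]
and the second is $(-1)^g$ times this. Hence $H(u)\hat X=(-1)^g\hat XH(u)$.

Let $Z$ be the inverse of the left side of \eqref{K3} times the right side. By \eqref{K1}, $Z$ commutes with all $F(u)/F(u')$, so it is a multiplication operator. We compute it from the leading terms, where $y_j=v_j=w_j$ for $j\le g$ and $w_n=v_n+\delta$. The leading coefficient of $\cF_S$ depends on $S$ only through the factor $\prod_j\Gamma(v_n-y_j)$. This gives
\[
Z=\mathrm{const}\cdot\Pi(\alpha+v_n)\Pi(\beta+v_n)\prod_{k<l}\Pi(w_k-w_l),
\]
which is periodic.
\end{proof}

Let $\widetilde W$ be the group acting on $\eta\in\C^m$ that is generated by $W(D_m)$ and $\pi\eta=-\eta-\ka/2$. It is an extended affine Weyl group of type $D_m^{(1)}$. Its translations are by $\ka\nu$, where $\nu$ lies in the lattice generated by the roots and $(\frac12,\dots,\frac12)$.

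\begin{dfn}
Let $J$ be the substitution $v\leftrightarrow v^*$, where $v_l^*=-\ka/2-v_{n+1-l}$. It preserves the cone. Put
\[
\rho_\eta=\prod_{k=1}^m\bar\chi_{\eta_k+b/2},\qquad
U(\eta)=\cF_{S(\pi\eta)}^{-1}\,J\rho_\eta\,\cF_{S(\eta)},\qquad
\cU(\eta)=\Lambda^y(\pi\eta)\,U(\eta).
\]
With $s=S(\xi+b/2)$, put
\[
\cD=F(x)^{-1}\sum_{\si=\pm1}\frac1{[2\si x]}\,\cG_{s-b}(\si x)\,T_x^{\si/2}.
\]
\end{dfn}

\begin{thm}\label{thm W}
Conjugation by $\Lambda_I^y(\eta)$, for $\#I$ even, gives an isomorphism $\cK(\eta)\to\cK(f_I\eta)$. Conjugation by $U(\eta)$ gives an isomorphism $\cK(\eta)\to\cK(\pi\eta)$. Let permutations of $\eta$ act as the identity. Then these maps define an action of $\widetilde W$: the composite along a word depends only on the element of $\widetilde W$ that the word represents.
\end{thm}

In particular the translations commute. We call them the \emph{quantum elliptic Garnier system}. The translation $\eta\mapsto\eta+\ka/2$ is conjugation by $\cU(\eta)$, an operator that does not involve $x$.

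\begin{thm}\label{thm Lax}
We have
\begin{equation}\label{Lax}
L(\xi+\tfrac a2)\;\cU(\xi+\tfrac b2)\,\cD=\mathcal C\,L(\xi),
\end{equation}
where $\mathcal C=\mathcal C_+T_x^{1/2}+\mathcal C_-T_x^{-1/2}$ is the invertible operator \eqref{C} below, and $\mathcal C_\pm$ contain no shift of $x$.
\end{thm}

Thus the equations
\[
L(\xi)\Phi(\xi)=0,\qquad \Phi(\xi+\tfrac a2)=\cU(\xi+\tfrac b2)\,\cD\,\Phi(\xi)
\]
are compatible, and they form a quantum Lax pair. Proposition \ref{gauge} transports this pair to the other spinor directions, and these generate all translations.

Both theorems rest on a quantum version of the contiguous Lax pair of \cite{Y17}. For a function $Q(u)$ define
\[
A_Q(v)=\sum_{\si=\pm1}\frac{Q(\si x)}{[2\si x]\prod_k[\si x-v_k]}T_x^{\si/2},\qquad
B_Q(v)=\sum_{l=1}^n\frac{Q(v_l)}{[v_l\pm x]\prod_{k\ne l}[v_l-v_k]}T_{v_l}.
\]
Let $v'=v^*+b/2$ and $Q(u)=P(u+a/2)$, and put
\[
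\begin{pmatrix}A&B\\ B'&A'\end{pmatrix}=\begin{pmatrix}A_1(v)&B_1(v)\\ B_Q(v')&A_Q(v')\end{pmatrix}.
\]
This matrix acts on pairs of functions on $V_{s-b}$ and $V_s$. All four entries are invertible. Let $\hat A,\hat B,\hat A',\hat B'$ be the entries for the parameter $\xi'=-\xi-a/2$, with $v'$ in the place of $v$. Put
\[
h=\Lambda^x(\xi),\qquad h^+=\Lambda^x(\xi+a/2),\qquad \rho=\rho_{\xi+b/2}.
\]

\begin{prop}\label{pair}
We have
\begin{gather}
-B^{-1}A\,\tF_{s-b}=\cF_s\cD,\label{M1}\\
\tF_sL(\xi)=(B'-A'B^{-1}A)\,\tF_{s-b},\label{M2}\\
\hat A=h\rho A'(h^+\rho)^{-1},\quad \hat B=\rho B'\rho^{-1},\quad
\hat A'=h^+\rho A(h\rho)^{-1},\quad \hat B'=\rho B\rho^{-1}.\label{M3}
\end{gather}
\end{prop}

\begin{proof}
Since $H(x)=-\prod_k[x\pm v_k]\cdot B$, the identity \eqref{M1} follows from \eqref{K1} and \eqref{K2}.

For \eqref{M3}, put $Q'(u)=\prod_k[u-\xi_k]$, which is the function $Q$ for $\xi'$. The claim follows from these rules for shifting the gauge factors:
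\begin{gather*}
h^+(x+\si a/2)=Q(\si x)h(x),\qquad h(x+\si a/2)=h^+(x)/Q'(\si x),\\
T_{v'_l}(\rho)=Q(v_l')\rho,\qquad T_{v_l}(\rho)=\rho/Q'(v_l).
\end{gather*}

To prove \eqref{M2}, let $|v|=s$, $G(u)=\prod_l[u+v_l-b]$ and
\[
\Omega(u)=\frac{P(u)\,G(-u)}{[2u][u-\frac a2\pm x]\,F(u+\frac b2)\,G(u)} .
\]
Its index in $u$ is $2u\bigl(|\xi|+a-gb-2(s-nb)\bigr)=0$, so $\Omega$ is elliptic. Let $K$ be the kernel of $\tF_s$. We identify three groups of residues of $K\Omega$.

(i) Let $c$ be the coefficient of $T_j$ in $L$. The quotient $\Delta(y)/([2y_j]\prod_{i\ne j}[y_j\pm y_i])$ does not depend on $y_j$. Also $T_j^{-1}$ multiplies the gamma factors of $K$ by $G(-u)/G(u)$ at $u=y_j-b/2$. Hence $T_j^{-1}(cK)$ is the residue at $u=y_j-b/2$. By symmetry, the term $T_j^{-1}$ of $L$ gives the residue at $u=-y_j-b/2$.

(ii) At $u=\omega_r$ the ratio $\Omega/\varphi$ equals $\varepsilon_re^{2\pi id_r(gb+s-nb)}=\varepsilon_re^{\pi id_r\lambda(\xi)}$. So these residues give the last sum in $L$.

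(iii) We have $T_{v_l}^{-1}K=K\prod_{k\ne l}[v_k+v_l-2b]/F(v_l-\frac32b)$. So the residues at $u=b-v_l$ add up to minus the kernel of $B'\tF_{s-b}$.

The only other poles are $u=a/2+\si x$. By the residue theorem and \eqref{Op},
\begin{multline}\label{M4}
\tF_sL-B'\tF_{s-b}=\sum_{\si=\pm1}\frac{P(\si x+\frac a2)}{[2\si x][2\si x+a]}\\
\times\left\{\tF_sF(\si x+\tfrac\ka2)^{-1}T_x^\si-\frac{G(-\si x-\frac a2)}{G(\si x+\frac a2)}\tF_sF(\si x+\tfrac{a+b}2)^{-1}\right\}.
\end{multline}
Comparing the coefficients of each $T_{v_l}$ shows that
\[
H(u)G(u)=\prod_l[u+v_l]\cdot T_v^{-1/2}H(u-\tfrac b2)T_v^{1/2}.
\]
Together with \eqref{K1}, this gives $H(u)G(u)\tF_sF(u-\frac b2)^{-1}=\prod_l[u+v_l]\cdot\tF_{s-b}$. Therefore
\[
-B^{-1}A\tF_{s-b}=\sum_{\si=\pm1}\frac{G(\si x)}{[2\si x]}\,\tF_sF(\si x-\tfrac b2)^{-1}T_x^{\si/2}.
\]
Multiplying on the left by $A'=\sum_\si P(\si x+\frac a2)\,[2\si x]^{-1}G(\si x+\frac a2)^{-1}T_x^{\si/2}$, we obtain the right side of \eqref{M4}.
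\end{proof}

\begin{proof}[Proof of Theorem \ref{thm Lax}]
Put $\eta=\xi+b/2$, so that $\pi\eta=\xi'$, and put $s'=S(\xi'+b/2)$. The substitution $v\mapsto v'$ maps $V_s$ to $V_{s'-b}$ and $V_{s-b}$ to $V_{s'}$. We regard $\tF_{s'}$ and $\tF_{s'-b}$ as producing functions of $v'$. Since $s'-b-nb/2=S(\xi')$, we have $\tF_{s'-b}U(\eta)=\rho\cF_s$. Now \eqref{M2} for $\xi'$ and \eqref{M3} give
\begin{equation}\label{star}
\tF_{s'}L(\xi')\,h^+U(\eta)=h^+\rho\,(B-AB'^{-1}A')\,\cF_s .
\end{equation}
Multiply by $\cD$ on the right. Using \eqref{M1}, \eqref{M2} and
\[
(B-AB'^{-1}A')B^{-1}A=AB'^{-1}(B'-A'B^{-1}A),
\]
we get
\[
L(\xi')h^+U(\eta)\cD=-h^+\tF_{s'}^{-1}\rho AB'^{-1}\tF_sL(\xi).
\]
Finally apply Proposition \ref{gauge} to change all signs of $\xi'$. The function $\Lambda^x(\xi')h^+$ is periodic by \eqref{Pi}, so it commutes with $L$ and cancels. This proves \eqref{Lax} with
\begin{equation}\label{C}
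\mathcal C=-\Lambda^y(\xi')\,\tF_{s'}^{-1}\rho\,AB'^{-1}\tF_s.\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm W}]
Conjugation by $\Lambda_I^y$ changes the index of the coefficient of $T^\nu$ by $-4(\nu\cdot y)\sum_{k\in I}\eta_k$. So it maps $\cA(\eta)$ onto $\cA(f_I\eta)$. The relations of $W(D_m)$ follow from \eqref{Pi}. It remains to treat $U$.

\emph{Step 1. Generators} (cf.\ \cite{FO}). Let $E$ be the field of elliptic functions of $y$. We claim that $\cA(\eta)$ is generated by $E^W$ and any one element with support $\{0,\pm e_1,\dots,\pm e_g\}$.

Let $R$ be the subring so generated. The homomorphisms $f\mapsto f(y+b\nu)$ from $E^W$ to $E$ are distinct, hence linearly independent over $E$. The left $E$-span $ER$ is a right $R$-module, so it contains every monomial of each of its elements. By induction it contains a nonzero monomial for every $\nu$, and thus contains $\cA(\eta)$. Averaging over $W$ gives $R=\cA(\eta)$.

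The field $E^W$ is generated by the ratios $F(u)/F(u')$, because $(\C/(\Z+\tau\Z))^g/W=\mathbb P^g$. Write $L(\xi')=\sum_{i=-1}^1L_i(x)T_x^i$. Then $L_1(x)$ is a scalar multiple of $F(x+\ka/2)^{-1}$. Hence $\cK(\xi')$ is generated by the elements $L_1(x_1)^{-1}L_i(x_2)$, with $i=0,1$ and $x_1,x_2$ generic numbers.

\emph{Step 2. Birationality.} Let $\eta=\xi+b/2$. Put $\cF_S^{(k)}=T_v^{k/2}\cF_{S+knb/2}$, and attach to it the number $2S+(k+1)nb$. We pull operators in $v$ back to operators in $y$ by these transformations. By \eqref{K2}, multiplication by $\prod_l[u+v_l]$, from $\cF_S^{(k-1)}$ to $\cF_S^{(k)}$, pulls back to an operator $\cG$. By \eqref{K1}, $H(u)$ pulls back to $F(u)$. In both cases, and also for $L(\xi)$ in \eqref{M2}, the type is the pair of attached numbers.

Use $\cF^{(-1)}_{s-b},\cF^{(0)}_s$ for the columns of our matrix and $\cF_{s-b}^{(-2)},\cF_s^{(-1)}$ for its rows. Then the coefficients of $A$, $B$ and $A'$ pull back to products of operators $F$ and $\cG^{-1}$ with composable types. By \eqref{M2}, $B'$ pulls back to a rational expression in $F$, $\cG$ and the coefficients of $L(\xi)$, again with composable types. Let $Z_i(x)$ be the pullback of the coefficient of $T_x^i$ in $B-AB'^{-1}A'$. By \eqref{star},
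\[
U(\eta)^{-1}L_1(x_1)^{-1}L_i(x_2)\,U(\eta)=\mathrm{const}\cdot Z_1(x_1)^{-1}Z_i(x_2).
\]
The right side begins and ends at the number $\lambda(\eta)$ attached to $\cF_s$. Any two of the $\cF_S^{(k)}$ that occur are joined, in both directions, by products of operators $F^{\pm1}$ and $\cG$ of the correct type and shift parity. Inserting such products, we see that the right side lies in $\cK(\eta)$. By Step 1, $U(\eta)^{-1}\cK(\pi\eta)U(\eta)\subset\cK(\eta)$.

Next, $J\rho_{\pi\eta}J\rho_\eta=\prod_{k,l}\Pi(\eta_k+\frac b2-v_l)$ is periodic. So $U(\pi\eta)U(\eta)\doteq1$. This proves the relation $\pi^2=1$. The inclusion above, applied to $\pi\eta$, then gives the opposite inclusion.

\emph{Step 3. Reduction of the last relation.} The operator $U(\eta)$ is symmetric in $\eta$, so $\pi$ commutes with permutations. The group $\widetilde W$ is the Coxeter group generated by $W(D_m)$ and $\pi f_{12}(1\,2)\pi$, extended by the diagram involution given by $\pi$ and the reversal of indices. Hence it remains only to show that $\pi f_{12}\pi$ commutes with $f_{34}$.

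Transport both operators to $V_{S(\eta)}$ by $\cF$. Put
\[
\alpha=\eta_3+\tfrac b2,\quad\beta=\eta_4+\tfrac b2,\quad\delta=\eta_3+\eta_4,\quad\delta'=-\eta_1-\eta_2-\ka,
\]
and let $Y=JX(\delta')J$ and $\varrho=\prod_{k\ge5}\bar\chi_{\eta_k+b/2}$. We use \eqref{K3} and $\chi_t\bar\chi_{b-t}\doteq1$. Up to periodic factors, $f_{34}$ and $\pi f_{12}\pi$ become
\[
\chi_\alpha\chi_\beta X(\delta)\bar\chi_\alpha\bar\chi_\beta
\qquad\text{and}\qquad
(\bar\chi_\alpha\bar\chi_\beta\varrho)^{-1}\,Y\,\bar\chi_\alpha\bar\chi_\beta\varrho .
\]
After $f_{34}$ has acted, $\bar\chi_\alpha\bar\chi_\beta$ in the second operator is replaced by $(\chi_\alpha\chi_\beta)^{-1}$. So we must prove
\begin{equation}\label{XY}
X(\delta)\,\varrho^{-1}Y\varrho\doteq\varrho^{-1}Y\varrho\,X(\delta).
\end{equation}

\emph{Step 4. Proof of \eqref{XY}.} Put $[u]_k=[u][u+b]\cdots[u+(k-1)b]$. For $p,p'\in\C^n$ and $c\in\C^{2n}$, define
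\[
\Sigma_N(p,p',c)=\sum_{\mu\in\N^n,\ |\mu|=N}\frac{\Delta_A(p+b\mu)}{\Delta_A(p)}\prod_l\frac{\prod_i[p_l+c_i]_{\mu_l}}{\prod_k[p_l-p_k+b]_{\mu_l}[p_l+p'_k]_{\mu_l}} .
\]
The duality transformation of Kajihara and Noumi \cite[Theorem 2.2]{KN}, found independently by Rosengren \cite{Ro}, states that
\begin{equation}\label{KN}
\Sigma_N(p,p',c)=\Sigma_N(p',p,-c)\qquad\text{if }|c|=|p'|-|p|.
\end{equation}

Apply both sides of \eqref{XY} to a function $\Phi$, evaluate at $v$, and take the coefficient of $\Phi(w)$. Here $|w|=S(\eta)$, $|v|=|w|+\delta'-\delta$, and $w_j\in v_j+b\Z$ for $1<j<n$. Put
\[
(p_1,q_1)=(v_1,w_1),\qquad(p_n,q_n)=(w_n,v_n).
\]
For $1<j<n$, let $\{p_j,q_j\}=\{v_j,w_j\}$ with $p_j-q_j\in b\N$. Define the integer $N$ by $Nb=|v|+\delta-|p|=|q|-|w|+\delta$. If $N<0$, both coefficients vanish. Otherwise they are
\begin{gather*}
\varrho(w)\Delta_A(w)\sum_{z=p+b\mu}\Delta_A(z)\varrho(z)^{-1}\prod_{k,l}\Gamma(p_k-z_l)\Gamma(q_k-z_l),\\
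\varrho(v)^{-1}\Delta_A(w)\sum_{z=q-b\mu}\Delta_A(z)\varrho(z)\prod_{k,l}\Gamma(z_l-p_k)\Gamma(z_l-q_k).
\end{gather*}
The sums run over $\mu\in\N^n$ with $|\mu|=N$, and $\Gamma$ at a pole means its residue.

Divide each expression by the value of its summand (with the prefactor) at $\mu=0$. The results are $\Sigma_N(p,b-q,c)$ and $\Sigma_N(b-q,p,-c)$, where $c=(\frac b2-\eta_k)_{k\ge5}$. The condition in \eqref{KN} holds, because
\[
|p|+|q|=2S(\eta)+\delta'-\delta=\sum_{k\ge5}\eta_k .
\]
Since $\varrho(v)\varrho(w)=\varrho(p)\varrho(q)$, the ratio of the two coefficients is therefore $\prod_{k<l}\Pi(p_k-p_l)/\Pi(q_k-q_l)$.

Now $p$ differs from $v+\delta e_n$ by a vector in $b\Z^n$ with sum $-Nb$, and $q$ differs from $v-\delta'e_1$ by one with sum $Nb$. By \eqref{Pi}, each step by $b$ contributes the sign $(-1)^g$, and these signs cancel. So the ratio is a periodic function of $v$ that does not depend on $w$. This proves \eqref{XY}.
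\end{proof}

\subsection{Elliptic Painlev\'e case}

Let $g=1$. Then $L$ is the operator displayed in the introduction, and it is invariant under $(x,a)\leftrightarrow(y,b)$. On $V_S$ we use the coordinate $v=(S/2+y,S/2-y)$, and we write $\cF^b(S/2)$ for $\cF_S$, regarded as an operator in $y$. Thus $\tF_S=\cF^b(S/2-b/2)$. Let $\cF^a$ be the same operator with $(x,a)$ in place of $(y,b)$. Put
\[
\gamma=\tfrac14(|\xi|+a+b),\qquad\delta=\tfrac14(|\xi|+\ka)=\gamma-\tfrac b2 .
\]

The group $W(D_8)$ and the reflection $\xi\mapsto\xi-\delta$ generate the affine Weyl group $W(E_8)\ltimes\ka E_8$, centred at $-\ka e_1$. The reflection $\xi\mapsto\xi-\gamma$ is parallel to the previous one, and their product is a translation by $b$ times a root. Hence all of them together generate
\[
\mathbf W=W(E_8)\ltimes(aE_8\oplus bE_8).
\]

\begin{thm}\label{thm E8}
Put $R^x=\cF^a(\delta)^{-1}\Lambda^x(\xi)$ and $R^y=\Lambda^y(\xi-\delta)\cF^b(\delta)$. Then
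\begin{gather}
L(\delta-\xi)\,R^xR^y=-\cF^a(\delta+\tfrac a2)^{-1}h^+\rho\,BA'^{-1}\cF^b(\gamma)\,L(\xi),\label{T}\\
L(\xi-\gamma)\,\cF^a(-\gamma-\tfrac a2)^{-1}\cF^b(\gamma+\tfrac b2)\,\cD=\cF^a(-\gamma)^{-1}\cF^b(\gamma)\,L(\xi).\label{S}
\end{gather}
Consequently, for every $w\in\mathbf W$ there are explicit invertible operators $R_w,C_w$ with $L(w\xi)R_w=C_wL(\xi)$. For $w$ in the affine Weyl group, $R_w$ can be taken to be the product of an operator in $x$ alone and an operator in $y$ alone.
\end{thm}

The identities \eqref{T} and \eqref{S} are the analogues of those for the transformations $T$ and $S$ in \cite{NY}.

\begin{proof}
Since $s=2\gamma+b$, the entries of the matrix are
\begin{align*}
A&=\sum_\si\frac{T_x^{\si/2}}{[2\si x][\si x-\gamma\pm y]},&
B&=\sum_\si\frac{T_y^{\si/2}}{[2\si y][\si y+\gamma\pm x]},\\
A'&=\sum_\si\frac{P(\si x+\frac a2)\,T_x^{\si/2}}{[2\si x][\si x+\gamma+\frac\ka2\pm y]},&
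B'&=\sum_\si\frac{P(\si y+\frac b2-\gamma)\,T_y^{\si/2}}{[2\si y][\si y-\gamma-\frac\ka2\pm x]}.
\end{align*}
Exchange $(x,a)$ with $(y,b)$, and replace $\xi$ by $\xi-\gamma$. This changes the signs of $\gamma$ and $\ka$, and it exchanges $A$ with $B$ and $A'$ with $B'$. So \eqref{M2} gives the two identities
\begin{align}
\cF^b(\gamma)L(\xi)&=(B'-A'B^{-1}A)\,\cF^b(\delta),\label{E1}\\
\cF^a(-\gamma)L(\xi-\gamma)&=(A'-B'A^{-1}B)\,\cF^a(-\gamma-\tfrac a2).\label{E2}
\end{align}
We have $(A'-B'A^{-1}B)B^{-1}A=-(B'-A'B^{-1}A)$. By \eqref{M1}, $B^{-1}A\cF^b(\delta)=-\cF^b(\gamma+\frac b2)\cD$. These two facts turn \eqref{E1} and \eqref{E2} into \eqref{S}.

Next apply \eqref{E2} to $\xi'$, for which $\gamma$ becomes $-\delta-a/2$. By \eqref{M3},
\[
\cF^a(\delta+\tfrac a2)L(\delta-\xi)=h^+\rho\,(A-BA'^{-1}B')(h\rho)^{-1}\cF^a(\delta).
\]
On $V_{s-b}$ we have $\rho=\Lambda^y(\xi-\delta)$, and $A-BA'^{-1}B'=-BA'^{-1}(B'-A'B^{-1}A)$. Together with \eqref{E1}, this gives \eqref{T}. The remaining statements follow from Proposition \ref{gauge}, since $-1\in W(D_8)$.
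\end{proof}

\section{Derivation of the quantum Lax operator from the elliptic Selberg integral}

In \cite{NY}, the Lax operator comes from the residue theorem applied to the energy-momentum tensor. Here its place is taken by a loop equation, in the manner of \cite{Ne}, for the elliptic Selberg integral \cite{R10}. The two null fields become two kinds of insertions.

Let $\im a<0<\im b$, and let
\[
\Gamma_e(u)=\prod_{j,k\ge0}\frac{1-e^{2\pi i((j+1)\tau+(k+1)b-u)}}{1-e^{2\pi i(j\tau+kb+u)}} .
\]
This function is $1$-periodic, and $\Gamma_e(u+b)=\mathrm{const}\cdot e^{\pi iu}[u]\Gamma_e(u)$. Put $t_k=\tau-\frac a2-\xi_k$ for $k\le g+1$, and $t_k=-\frac a2-\xi_k$ for the other $k$. For $z\in\C^N$, define
\begin{multline*}
I=e^{-2\pi iNa|y|/b}\prod_{i<l}\frac{\Gamma_e(-a\pm z_i\pm z_l)}{\Gamma_e(\pm z_i\pm z_l)}\prod_i\frac{\prod_k\Gamma_e(t_k\pm z_i)}{\Gamma_e(\pm2z_i)}\\
\times\prod_i[x\pm z_i]\prod_{i,j}\Gamma_e(\tfrac{a+b}2+y_j\pm z_i)\,\Gamma_e(\tfrac{a+b}2+\tau-y_j\pm z_i).
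\end{multline*}

\begin{prop}
Suppose that $\lambda(\xi)=-2Na$ and that all $\im t_k>0$. Let $c<\im y_j<\im\tau-c$, where $c=|\im a|+2\im b$, and put $\Phi=\int_{[0,1]^N}I\,dz$. If $g$ is odd, then $L(\xi)\Phi=0$. If $g$ is even, then $L(f_1\xi)\Lambda^x_{\{1\}}\Lambda^y_{\{1\}}\Phi=0$.
\end{prop}

\begin{proof}
Put $\mathcal Y(u)=\prod_i[u+\frac a2\pm z_i]/[u-\frac a2\pm z_i]$. Then
\[
T_x^\si I=\mathcal Y(\tfrac a2+\si x)I,\qquad T_j^\si I=\mathcal Y(\tfrac b2+\si y_j)I,\qquad\mathcal Y(\omega_r)=e^{\pi id_r\lambda(\xi)},
\]
and $\varphi\mathcal Y$ is elliptic. Let $L^+$ be $L$ with every $\varepsilon_r$ replaced by $1$. The residue theorem gives
\[
L^+I=-I\sum_i\bigl(R_i(z_i)+R_i(-z_i)\bigr),
\]
where
\[
R_i(z)=\frac{[a]P(z+\frac a2)}{[2z][z\pm x]F(z+\frac\ka2)}\prod_{l\ne i}\frac{[z+a\pm z_l]}{[z\pm z_l]} .
\]
By the difference equation of $\Gamma_e$, the shift $z_i\mapsto z_i+b$ takes $IR_i(z_i)$ to $-IR_i(-z_i)$. The exponential factors cancel because exactly $g+1$ of the $t_k$ contain $\tau$.

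When the other $z_l$ are real, $IR_i(z_i)$ is $1$-periodic and holomorphic in the strip $0\le\im z_i\le\im b$. Indeed, $[2z_i][z_i\pm x]\prod_{l\neq i}[z_i\pm z_l]$ cancels against zeros of $I$. The numerator of $R_i$ turns $\Gamma_e(t_k-z_i)$ and $\Gamma_e(-a-z_i\pm z_l)$ into the same functions with arguments increased by $b$. The poles that depend on $y$ avoid the strip by the choice of $c$. Shifting the contour gives $L^+\Phi=0$.

For odd $g$ we have $L^+=L$. For even $g$, the computation in Proposition \ref{gauge} gives $L(f_1\xi)\Lambda^x_{\{1\}}\Lambda^y_{\{1\}}=-\Lambda^x_{\{1\}}\Lambda^y_{\{1\}}L^+(\xi)$.
\end{proof}

\appendix
\section{Classical case}

Put $b=0$. The $T_j$ become commuting momenta $p_j$, and $L\Phi=0$ becomes a scalar equation of second order in $x$. The rational expressions found in Step 2 of the proof of Theorem \ref{thm W} remain defined. We use a bar for the image under the evolution $\xi\mapsto\xi+a/2$.

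Now $\cG_s(u)$ is a theta function of $u$, proportional to $G(u)=\prod_l[u+v_l]$ with $|v|=s$. Comparing its terms at $u=\pm y_j$ gives $p_j=G(-y_j)/G(y_j)$. Let $L_0$ be the coefficient of $T_x^0$ in $L(\xi)$. By \eqref{M4} and the coefficient of $T_x$ in \eqref{star},
\[
\bar F(x)=C\,G(\tfrac a2\pm x)\left(L_0(x)+\sum_{\si=\pm1}\frac{P(\si x+\frac a2)\,G(-\si x-\frac a2)}{[2\si x][2\si x+a]\,G(\si x+\frac a2)\,F(\si x+\frac a2)}\right),
\]
with $C$ independent of $x$. We evaluate this at $x=-v_l-a/2$. Moreover, $U$ replaces $v$ by $-a/2-v$, and $\Lambda^y$ multiplies the new momenta by $P(\frac a2-\bar y_j)/P(\frac a2+\bar y_j)$. We obtain
\begin{gather*}
F(v_l)\,\bar F(v_l+\tfrac a2)\,[2v_l][2v_l+a]=C\,P(-v_l)\,G(v_l)\,G(v_l+a)\qquad(1\le l\le g+1),\\
\frac{\bar G(\bar y_j)\,G(\frac a2+\bar y_j)}{\bar G(-\bar y_j)\,G(\frac a2-\bar y_j)}=\frac{P(\frac a2+\bar y_j)}{P(\frac a2-\bar y_j)}\qquad(1\le j\le g).
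\end{gather*}
These are the equations of the elliptic Garnier system in \cite[Section 4]{Y17}, written additively and in centred variables. For $g=1$ they are the elliptic Painlev\'e equation in factorized form.

\end{document}
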